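\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{mainquestion}[mainthm]{Question}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\PL}{PL}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title[Minimal scaffolds and universality]{Toric configuration spaces:\\ minimal scaffolds and universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

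\begin{abstract}
We prove a converse to Nabijou's construction of toric configuration spaces: every smooth proper toric orbifold of dimension at least two arises from a minimal tropical scaffold. For any number of points on a torus of rank at least two, so does every smooth stack, projective variety or $\Q$-factorial variety which dominates a configuration space. This disproves the conjecture that minimal scaffolds produce varieties, and supplies minimal scaffolds for the bipermutahedral and harmonic varieties. Three counterexamples mark the limits of these results.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\noindent Let $N$ be a lattice of rank $d$, with algebraic torus $T$ and real vector space $V$, and let $n\geq 1$. Modulo translation, configurations of $n+1$ labelled points on $T$ and on $V$ are parametrised by
\[ T[n]=T^n, \qquad V[n]=V^n. \]
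We write $p=(p_1,\ldots,p_n)$ for a point of $V[n]$ and set $p_0=0$. A \textbf{scaffold} is a complete fan $\Lambda$ on $V[n]\times V$ in which each of the subspaces
\[ H_i=\{(p,x) : x=p_i\}, \qquad 0\leq i\leq n, \]
is a union of cones. The main theorem of Nabijou \cite[Theorem~Y]{Nab} provides a map
\begin{equation}\label{eqn: map}
\{\text{scaffolds}\}\longrightarrow\{\text{toric stacks compactifying }T[n]\},\qquad \Lambda\longmapsto P_\Lambda,
\end{equation}
whose values are modular. The \textbf{configuration space} $P_\Lambda$ carries a universal pointed tropical expansion of $T$, and its strata classify transverse configurations modulo the rubber torus. Here and throughout, a \textbf{toric stack} is a proper toric Deligne--Mumford stack over $\mathbb{C}$ with trivial generic isotropy, and all morphisms are toric.

This paper concerns the image of \eqref{eqn: map}. Call a scaffold \textbf{minimal} if it refines no other scaffold. For $d=1$ there is just one of these, and it yields the permutahedral variety. For $d\geq 2$, Nabijou asks which stacks come from minimal scaffolds, and conjectures that they are all varieties \cite[Question~A, Conjecture~B]{Nab}. He suspects that the bipermutahedral variety is not among them. He also asks whether the harmonic variety, or the spaces attached to root systems by Batyrev--Blume, come from any scaffold \cite[Question~C]{Nab}.

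\subsection{Minimality} Our first result says that for $d\geq2$, minimality of the scaffold places almost no restriction on the configuration space (Section~\ref{sec: minimality}). One compactification of $T[n]$ \textbf{dominates} another if the identity of $T[n]$ extends to a morphism from the first to the second.

\begin{mainthm}\label{thm: minimal}
Let $d\geq2$ and $n\geq1$. Let $P$ be a toric stack compactifying $T[n]$ which dominates some configuration space. Then there are infinitely many minimal scaffolds $\Lambda$ such that $P$ dominates $P_\Lambda$ and every torus-invariant Cartier divisor on $P$ is pulled back from $P_\Lambda$.

If $P$ is a smooth stack, a projective variety or a $\Q$-factorial variety, then $P=P_\Lambda$ for all such $\Lambda$.
\end{mainthm}

\begin{maincor}\label{cor: examples}
Let $n\geq 1$.
\begin{enumerate}
\item For every $d\geq2$, every finite abelian group with at most $dn$ generators is an isotropy group of $P_\Lambda$ for some minimal scaffold $\Lambda$. Thus \cite[Conjecture~B]{Nab} fails for all $d\geq2$ and $n\geq1$.
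\item For $d=2$, the bipermutahedral and harmonic varieties arise from minimal scaffolds.
\end{enumerate}
\end{maincor}

It is easy to realise a blowup of a configuration space by pulling back the scaffold, but the added walls can be deleted again. The task is to record $P$ in features which no coarsening can erase. We do this by surrounding the marked points with a collar, whose edges have length equal to a prescribed piecewise linear function of $p$ (Figure~\ref{fig: collar}). Every coarsening has to connect $p_0$ to infinity, and so retains one of these edges.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.8]
\draw[dashed] (-2.2,-2.2) rectangle (3,2);
\draw (-2.2,0)--(3,0) (0,-2.2)--(0,2) (1,-2.2)--(1,2);
\fill (0,0) circle (2.2pt) node[above left]{\small$p_0$};
\fill (1,0) circle (2.2pt) node[above right]{\small$p_1$};
\draw[|->] (3.6,0)--(4.8,0);
\begin{scope}[xshift=7.6cm]
\draw[dashed] (-2.2,-2.2) rectangle (3,2);
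\draw (0,0)--(1,0);
\draw (2.2,0.3)--(0.7,1.2)--(-0.3,1.2)--(-1.5,-0.3)--(0.3,-1.5)--(1.3,-1.5)--cycle;
\draw (2.2,0.3)--(3,0.3) (0.7,1.2)--(0.7,2) (-0.3,1.2)--(-0.3,2) (-1.5,-0.3)--(-2.2,-0.3) (0.3,-1.5)--(0.3,-2.2) (1.3,-1.5)--(1.3,-2.2);
\draw[very thick,blue] (1,0)--(2.2,0.3) (1,0)--(0.7,1.2) (1,0)--(1.3,-1.5) (0,0)--(-0.3,1.2) (0,0)--(-1.5,-0.3) (0,0)--(0.3,-1.5);
\fill (0,0) circle (2.2pt) node[above left]{\small$p_0$};
\fill (1,0) circle (2.2pt) node[below right]{\small$p_1$};
\end{scope}
\end{tikzpicture}
\caption{Inserting a collar. Each path from $p_0$ to infinity uses a thick edge.}
\label{fig: collar}
\end{figure}

\subsection{Universality} Theorem~\ref{thm: minimal} reduces the realisation of a smooth stack to the existence of a single flat family over it. In Section~\ref{sec: universality} we construct such families.

\begin{mainthm}\label{thm: universal}
Every smooth toric stack of dimension $d\geq2$ is the configuration space of a minimal scaffold with $n=1$.
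\end{mainthm}

This answers \cite[Question~A]{Nab} for smooth stacks: all of them occur, projective or not. In particular the varieties and stacks of \cite{BB} occur in every rank at least two, which together with Corollary~\ref{cor: examples} answers \cite[Question~C]{Nab}. Moreover every complete simplicial toric variety of dimension at least two occurs as a coarse space.

Theorem~\ref{thm: universal} follows from a criterion valid for all $n$. A smooth compactification of $T[n]$ is a configuration space with projective universal expansion if and only if an explicit finite system of linear inequalities has a solution (Theorem~\ref{thm: criterion}).

\subsection{Obstructions} One might hope to remove the hypotheses on $P$ from Theorems~\ref{thm: minimal} and~\ref{thm: universal}. One might also hope to extend Theorem~\ref{thm: universal} to $n\geq2$, subject to the evident necessary condition that the diagonals $\{p_i=p_j\}\subseteq V[n]$ are unions of cones. All three extensions are false (Section~\ref{sec: obstructions}).

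\begin{mainthm}\label{thm: obstructions} \leavevmode
\begin{enumerate}
\item Some complete toric threefold is not the coarse space of any configuration space.
\item Some complete toric threefold is a configuration space, but not that of a minimal scaffold.
\item For $d=2$ and every $n\geq2$, some smooth projective fan on $V[n]$ contains every diagonal as a union of cones, but does not underlie the stacky fan of any configuration space.
\end{enumerate}
\end{mainthm}

\subsection{Prospects} We do not classify the singular configuration spaces. Nor, for fixed $n\geq2$, do we classify the smooth ones whose universal expansion cannot be made projective. The threefolds in Theorem~\ref{thm: obstructions} are neither projective nor $\Q$-factorial, so the following remains open.

\begin{mainquestion}
Is every projective or complete $\Q$-factorial toric variety a configuration space?
\end{mainquestion}

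\subsection{Proximate work}

\subsubsection{Configuration spaces} Scaffolds, their configuration spaces and the modular interpretation are due to Nabijou \cite{Nab}. His construction rests on toric Chow quotients \cite{KSZ,AM} and weak semistable reduction \cite{AK,Mol}. Di Rocco--Schaffler \cite{DS} had studied the spaces arising from powers of a single projective fan, and Mok \cite{Mok} treats configurations on simple normal crossings pairs. These works pass from the expansions to the moduli space, whereas we prescribe the moduli space. We know of no earlier answers to the questions above. A local universality theorem, for singularities of spaces of logarithmic maps, is proved in \cite{CNS}.

\subsubsection{Polyhedral ingredients} We use star subdivisions \cite[Section~11.1]{CLS} and regular subdivisions, the latter much as in the Cayley trick \cite{DRS}. The threefold in Theorem~\ref{thm: obstructions}(1) is Fulton's example with trivial Picard group \cite{Ful}. The one in (2) is built from the twisted nested triangles familiar as a non-regular subdivision \cite{DRS}. The signs used in (3) are linking numbers of skew lines, as in \cite{VD}. What we add in each case is the obstruction to scaffolds.

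\section{Scaffolds}\label{sec: scaffolds}

\noindent Fans are finite, rational and strictly convex, and $\langle S\rangle$ denotes the cone spanned by $S$. Put $W=V[n]$ and let $\pi\colon W\times V\to W$ be the projection. We identify $V$ with $\ker\pi$ and call its vectors \textbf{vertical}. The fibre of a cone $\lambda$ over $p\in W$ is $\lambda_p=\{x:(p,x)\in\lambda\}$. For a scaffold $\Lambda$, the non-empty $\lambda_p$ are the \textbf{cells} of a polyhedral decomposition $\Lambda_p$ of $V$. They contain no lines, and $p_0,\ldots,p_n$ are among the vertices.

\subsection{Stacky fans} A \textbf{stacky fan} $\Pi$ on $W$ is a complete fan with finite-index sublattices $L_\rho\subseteq N^n\cap\Span\rho$, such that $L_\tau=L_\rho\cap\Span\tau$ whenever $\tau$ is a face of $\rho$. It is determined by its cones and its set of \textbf{integral points}
\[ \Pi(\Z)=\bigcup_{\rho\in\Pi}(\rho\cap L_\rho). \]
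The associated toric stack is a variety if and only if $\Pi(\Z)=N^n$. It is smooth if and only if each $\rho$ is spanned by a basis of $L_\rho$, in which case we call these basis vectors the \textbf{generators} of $\Pi$. We say that $\Pi$ \textbf{refines} $\Pi'$ if its underlying fan does and $\Pi(\Z)\subseteq\Pi'(\Z)$. This corresponds to domination.

Let $\PL(\Pi)$ be the group of functions $W\to\R$ which are linear on each cone and integer-valued on $\Pi(\Z)$. It is finitely generated, and is the group of invariant Cartier divisors. Such a function is \textbf{positive} if it is strictly positive away from the origin.

The stacky fan $\Pi_\Lambda$ of $P_\Lambda$ is the \textbf{configuration fan}. We use the following description, from \cite[Section~2.1.3]{Nab} and \cite[Sections~3.1--3.2]{AM}.
\begin{enumerate}[label=(C\arabic*)]
\item The smallest cone of $\Pi_\Lambda$ containing $p$ is the intersection of those images $\pi(\lambda)$, $\lambda\in\Lambda$, which contain $p$.
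\item A point $p$ lies in $\Pi_\Lambda(\Z)$ if and only if all vertices of $\Lambda_p$ lie in $N$.
\end{enumerate}

\begin{definition}
A \textbf{scaffold over $\Pi$} is a scaffold $\Lambda$ such that $\pi$ maps each of its cones onto a cone of $\Pi$, and the vertices of $\Lambda_p$ lie in $N$ for all $p\in\Pi(\Z)$.

It is \textbf{projective} if there is a function $\psi$, linear on each of its cones, which is strictly convex on $\rho\times V$ for all $\rho\in\Pi$. This means that each cone in $\rho\times V$ is the locus where $\psi|_{\rho\times V}$ agrees with some linear function bounding it from below.
\end{definition}

The last condition is the usual criterion for the universal expansion to be projective over its base.

\begin{lemma}\label{lem: refine} \leavevmode
\begin{enumerate}
\item If $\Pi$ refines $\Pi_\Lambda$, then the cones $\lambda\cap\pi^{-1}(\rho)$ for $\lambda\in\Lambda$ and $\rho\in\Pi$ form a scaffold over $\Pi$ with the same fibres as $\Lambda$. Its configuration fan has the cones of $\Pi$ and the integral points of $\Pi_\Lambda$.
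\item If a scaffold over $\Pi$ refines a scaffold $\Lambda'$, then $\Pi$ refines $\Pi_{\Lambda'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (C1), $\pi(\lambda)$ is a union of cones of $\Pi$. So the image $\pi(\lambda)\cap\rho$ of $\lambda\cap\pi^{-1}(\rho)$ is a convex union of faces of $\rho$, hence a face. Every cone of $\Pi$ is such an image. The rest follows from (C1) and (C2).

(2) The image of each cone of $\Lambda'$ is a union of cones of $\Pi$, and coarsening a fibre creates no vertices. Now apply (C1) and (C2).
\end{proof}

\subsection{Fibres} Let $\Lambda$ be a scaffold over $\Pi$. We recall how its fibres vary; compare \cite[Section~2.4]{Nab}. Say that $\lambda$ lies \textbf{over} $\rho$ if $\pi(\lambda)=\rho$. For $p$ in the relative interior of $\rho$, these are exactly the cones whose relative interior meets $\pi^{-1}(p)$, so they index the cells of $\Lambda_p$. The cell $\lambda_p$ has direction space $V\cap\Span\lambda$ and recession cone $\lambda_0=V\cap\lambda$, both independent of $p$.

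A cone indexing a vertex is the graph of a linear map $\varphi\colon\rho\to V$, which we call a \textbf{vertex over $\rho$}. The endpoints of a bounded edge over $\rho$ differ by $\ell(p)u$, where $u\in N$ is a fixed primitive vector and the \textbf{length} $\ell$ is a linear function, positive on the relative interior of $\rho$.

\begin{lemma}\label{lem: fibres} \leavevmode
\begin{enumerate}
\item For every $p\in\rho$ and every $\lambda$ over $\rho$ we have $\lambda_p=\conv\{\varphi(p)\}+\lambda_0$, where $\varphi$ runs through the vertices over $\rho$ contained in $\lambda$. The vertices of $\Lambda_p$ are the values at $p$ of the vertices over $\rho$.
\item If $\tau$ is a facet of $\rho$, then every cone $\mu$ over $\tau$ equals $\lambda\cap\pi^{-1}(\tau)$ for some $\lambda$ over $\rho$ with $\dim\lambda=\dim\mu+1$. In particular, edges over $\tau$ extend to edges over $\rho$.
\end{enumerate}
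\end{lemma}

\begin{proof}
The formula in (1) holds on the relative interior of $\rho$, and extends to $\rho$ by taking closures. For the same reason the cones over $\rho$ cover $\rho\times V$, which gives the second claim. For (2), choose a cone over $\rho$ containing $\mu$. Its linear span is generated by those of its faces which have $\mu$ as a facet. One of these faces does not map into $\tau$, and we take this to be $\lambda$.
\end{proof}

\subsection{Splitting} Call a ray $\langle w\rangle$ of a fan \textbf{free} if there is a function $\delta_w$, linear on each cone, which equals $1$ at $w$ and vanishes on all other rays.

The star subdivision at $w$ keeps the cones which do not contain $w$, and replaces the others by the cones $\mu+\langle w\rangle$, for $\mu$ a face not containing $w$ \cite[Section~11.1]{CLS}. We allow $\langle w\rangle$ to be a ray already. In the subdivision $\langle w\rangle$ is free. Any other free ray $\langle w'\rangle$ stays free, as we may replace $\delta_{w'}$ by $\delta_{w'}-\delta_{w'}(w)\delta_w$. Projectivity is preserved, on replacing $\psi$ by $\psi-\epsilon\delta_w$ for small $\epsilon>0$.

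A scaffold is \textbf{split} if its vertical rays are free. Write $U\subseteq N$ for the set of primitive generators of these rays, and call a cone \textbf{horizontal} if it contains none of them. The cones contained in $H_i$ are horizontal. In a split scaffold over $\Pi$, the functions $\delta_u$ exhibit each cone as a direct sum
\begin{equation}\label{eqn: split}
\beta+\langle S\rangle,\qquad \beta\in\Lambda\text{ horizontal},\quad S\subseteq U\text{ linearly independent}.
\end{equation}
Its fibres are therefore products of a polytope $\beta_p$ and a simplicial cone.

\begin{lemma}\label{lem: split}
Every scaffold over $\Pi$ is refined by a split scaffold over $\Pi$, which is projective if the original is.
\end{lemma}

\begin{proof}
Star subdivide at each $u\in U$ in turn. We have $\pi(\mu+\langle u\rangle)=\pi(\mu)$, and the new cones have unbounded fibres, so no vertices are created.
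\end{proof}

\begin{proposition}\label{prop: positive}
If there is a scaffold over $\Pi$, then $\PL(\Pi)$ contains a positive function. Consequently it is generated by finitely many positive functions.
\end{proposition}

\begin{proof}
Let $\Lambda$ be a split scaffold over $\Pi$. Its vertical cones form a complete fan $\Sigma$ on $V$. The recession cones of the cells of $\Lambda_p$ belong to $\Sigma$ and cover $V$. So each maximal $\sigma\in\Sigma$ is the recession cone of some cell. This cell is unique, because any two translates of $\sigma$ have overlapping interiors. By \eqref{eqn: split} it has the form $s_\sigma(p)+\sigma$. By uniqueness and Lemma~\ref{lem: fibres}, the map $s_\sigma\colon W\to V$ is linear on each cone of $\Pi$. It sends $\Pi(\Z)$ into $N$.

For each wall $\omega=\sigma\cap\sigma'$ of $\Sigma$, choose a non-zero integral covector $m$ vanishing on $\omega$ and non-negative on $\sigma$. Put
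\[ f_\omega=m(s_\sigma-s_{\sigma'})\in\PL(\Pi). \]
The two cells have disjoint interiors, so $f_\omega\geq0$. If $f_\omega(p)=0$ then their facets $s_\sigma(p)+\omega$ and $s_{\sigma'}(p)+\omega$ have overlapping relative interiors, so $s_\sigma(p)=s_{\sigma'}(p)$. Hence if $f=\sum_\omega f_\omega$ vanishes at $p$, then $\Lambda_p$ is a translate of $\Sigma$. It then has a single vertex, which forces $p=0$. Thus $f$ is positive.

For any $g\in\PL(\Pi)$ the function $g+kf$ is positive when $k\gg0$. This proves the last claim.
\end{proof}

\section{Minimality}\label{sec: minimality}

\noindent We first isolate a property of scaffolds which controls all their coarsenings (Section~\ref{sec: barriers}), and then show how to impose it (Section~\ref{sec: collars}).

\subsection{Barriers}\label{sec: barriers}

\begin{definition}
Let $\Lambda$ be a scaffold over $\Pi$ and let $g\in\PL(\Pi)$ be positive. A \textbf{barrier of width $g$} is a finite set $Z\subseteq N$ of primitive vectors such that the following hold for all $p\neq0$.
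\begin{enumerate}[label=(B\arabic*)]
\item For each $z\in Z$, the edges of $\Lambda_p$ parallel to $z$ are pairwise disjoint translates of $[0,g(p)z]$.
\item Every edge path in $\Lambda_p$ from $0$ to a vertex of an unbounded cell contains an edge parallel to some $z\in Z$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop: survive}
Suppose that $\Lambda$ has a barrier $Z$ of width $g$, and refines a scaffold $\Lambda'$. Then for each $p\neq0$, some edge of $\Lambda'_p$ is a translate of $[0,g(p)z]$ with $z\in Z$. Moreover $g\in\PL(\Pi_{\Lambda'})$.
\end{proposition}

\begin{proof}
Fix $p\neq0$. Each edge of $\Lambda'_p$ is a union of edges of $\Lambda_p$. By (B1), an edge of $\Lambda'_p$ parallel to $z\in Z$ is therefore a single edge of $\Lambda_p$, and is a translate of $[0,g(p)z]$.

The $1$-skeleton of $\Lambda'_p$ is connected, since this is true of each cell and any two cells which meet share a vertex. It contains the vertex $0$ and an unbounded edge. It therefore contains an edge path of $\Lambda_p$ from $0$ to the endpoint of an unbounded edge of $\Lambda_p$. By (B2), $\Lambda'_p$ has an edge parallel to some $z\in Z$. This proves the first claim.

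If $p\in\Pi_{\Lambda'}(\Z)$, then the endpoints of this edge lie in $N$ by (C2). As $z$ is primitive, $g(p)\in\Z$. If $p$ is interior to a maximal cone $\rho$ of $\Pi_{\Lambda'}$, apply Lemma~\ref{lem: refine}(1) to view the edge as an edge over $\rho$. It is parallel to $z$ throughout the interior of $\rho$, so its length equals $g$ there. Lengths are linear, so $g$ is linear on $\rho$.
\end{proof}

\subsection{Collars}\label{sec: collars} There may be no lattice points between the markings, so we cannot expect to perturb a scaffold near them. The following construction leaves all bounded cells in place.

\begin{proposition}\label{prop: collar}
Let $d\geq2$, let $\Lambda$ be a split scaffold over $\Pi$, and let $g\in\PL(\Pi)$ be positive. There is a split scaffold $\Lambda^+$ over $\Pi$ with the following properties.
\begin{enumerate}
\item It has a barrier of width $g$, which avoids any prescribed finite set of lines through $0\in V$.
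\item If $\Lambda$ has a barrier of width $g'$, then so does $\Lambda^+$.
\item If $\Lambda$ is projective, then so is $\Lambda^+$.
\end{enumerate}
\end{proposition}

\begin{proof}
We build a collar of variable width $t$, bend it, and then set $t=g(p)$.

\medskip\noindent\emph{Step 1: the straight collar.} Consider the product fan $\Lambda\times\R_{\geq0}$ on $W\times\R_{\geq0}\times V$, with coordinates $(p,t,x)$, and put $e=(0,1,0)$. The rays through $e$ and through each $u\in U$ are free. Star subdivide at the vectors $e+u$ for $u\in U$, in any order. The rays through $e$, $u$ and $e+u$ are now all free. Hence every cone is a direct sum
\begin{equation}\label{eqn: collar cones}
\beta+\langle e+a : a\in A\rangle+\langle S\rangle,\qquad A\subseteq\{0\}\cup U,\quad S\subseteq U,
\end{equation}
in which the displayed generators are linearly independent. The face $\beta$ contains none of these free rays, so it is a horizontal cone of $\Lambda$. We record three facts.
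\begin{enumerate}[label=(\roman*)]
\item For every horizontal $\beta$ the cone $\beta+\langle e\rangle$ occurs, since it contains no $e+u$.
\item If $0\in A$ then $S=\emptyset$, since each $\langle e,u\rangle$ has been subdivided.
\item If $u\in A\cap U$ then $\beta$ and $u$ lie in a common cone of $\Lambda$, since the fan refines $\Lambda\times\R_{\geq0}$.
\end{enumerate}

\medskip\noindent\emph{Step 2: bending.} For rational vectors $y_u\in V$ close to $u$, consider
\[ \Phi=\operatorname{id}+\sum_{u\in U}\delta_{e+u}\cdot(y_u-u). \]
This map is linear on each cone and preserves $(p,t)$. On each fibre $V$ it differs from the identity by a contraction, so it is bijective. Thus $\Phi$ carries our fan to a fan with the same support, moving $e+u$ to $e+y_u$ and fixing all other rays. If $\Lambda$ is projective, then the fan of Step~1 carries a function $\psi$ which is strictly convex on each $\rho\times\R_{\geq0}\times V$. Strict convexity amounts to finitely many strict inequalities across walls, so it also holds for $\psi\circ\Phi^{-1}$ when the $y_u$ are close enough to the $u$.

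Let $\mathcal D$ be the finite set consisting of the prescribed lines and the directions of all edges of all $\Lambda_p$. Call $(y_u)$ \emph{generic} if the vectors $y_u$ and $y_u-y_{u'}$, with one difference for each unordered pair, span distinct lines not in $\mathcal D$. As $d\geq2$, this condition is open and dense. Choose small balls $B_u$ near the $u$ such that all tuples in $\prod B_u$ are generic. Primitive vectors have asymptotic density $1/\zeta(d)>0$ in the dilates of a ball. So for a large integer $R$, each $RB_u$ contains a primitive vector $z_u$. Put $Z=\{z_u:u\in U\}$.

Apply $\Phi$ with $y_u=z_u/R$, followed by the map $(p,t,x)\mapsto(p,t/R,x)$. We obtain a fan $\Gamma$ whose cones are those of \eqref{eqn: collar cones} with each $e+u$ replaced by $e+z_u$. From now on we regard $A$ as a subset of $\{0\}\cup Z$. The rays through $e$, $u$ and $e+z_u$ are free in $\Gamma$.

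\medskip\noindent\emph{Step 3: slicing.} Let $\gamma(p,x)=(p,g(p),x)$ and define
\[ \Lambda^+=\{\gamma^{-1}(\mu):\mu\in\Gamma\}. \]
The cone $\mu$ projects onto $\pi(\beta)\times\R_{\geq0}$ if $A\neq\emptyset$, and onto $\pi(\beta)\times\{0\}$ otherwise. Since $g$ is linear on $\pi(\beta)$, the set $\gamma^{-1}(\mu)$ is linearly isomorphic to a hyperplane section of $\mu$. It follows that $\Lambda^+$ is a complete fan, and that $\gamma^{-1}(\mu)$ projects onto $\pi(\beta)$ or $\{0\}$. By (i), $\Lambda^+$ contains every horizontal cone of $\Lambda$, so it is a scaffold. Its vertical cones are those of $\Lambda$.

Fix $p\neq0$ and put $t=g(p)>0$. The cells of $\Lambda^+_p$ are the products
\[ \beta_p+t\conv(A)+\langle S\rangle,\qquad A\neq\emptyset. \]
Each vertex is therefore of the form $v+ta$, with $v$ a vertex of $\Lambda_p$ and $a\in\{0\}\cup Z$. The vector $a$ can be read off from the functions $\delta_{e+z}$ on $\Gamma$. We call it the \emph{label} of the vertex. If $p\in\Pi(\Z)$ then $v+ta\in N$, so $\Lambda^+$ is a scaffold over $\Pi$. The functions $\delta_u\circ\gamma$ vanish at all vertices, so $\Lambda^+$ is split. Composing the strictly convex function with $\gamma$ proves (3).

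\medskip\noindent\emph{Step 4: the barriers.} Every edge of $\Lambda_p^+$ has one of three forms:
\begin{enumerate}[label=(\alph*)]
\item $E+ta$, with $E$ a bounded edge of $\Lambda_p$;
\item $v+t[a,a']$, with $a\neq a'$ in $\{0\}\cup Z$;
\item $v+ta+\langle u\rangle$, with $u\in U$.
\end{enumerate}
Each $u\in U$ is the direction of an unbounded edge of $\Lambda_p$, namely an edge of a cell $s_\sigma(p)+\sigma$ as in Proposition~\ref{prop: positive}. So edges of type (a) and (c) have directions in $\mathcal D$, while by genericity edges of type (b) do not.

Again by genericity, the edges parallel to $z\in Z$ are all of the form $v+t[0,z]$. Labels are well-defined, so two such edges sharing a vertex coincide. This is (B1). The vertex $0$ has label $0$, while by (ii) each vertex of an unbounded cell has non-zero label. On a path between them, the first edge which changes the label has the form $v+t[0,z]$. This is (B2), and (1) is proved.

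Finally let $Z'$ be a barrier of width $g'$ for $\Lambda$. Discarding superfluous vectors, we may assume that its directions lie in $\mathcal D$. By (B1) for $\Lambda$, no $z'\in Z'$ is parallel to an element of $U$. So the edges of $\Lambda^+_p$ parallel to $z'$ have type (a), and are translates of $[0,g'(p)z']$. If two of them, $E+ta$ and $E'+ta'$, share a vertex, then $a=a'$ and $E$ meets $E'$, so they coincide. This is (B1) for $Z'$.

For (B2), take a path from $0$ to a vertex of an unbounded cell, and let $v+t[0,z]$ be its first edge which changes the label. The portion before this edge is a path in $\Lambda_p$ from $0$ to $v$. By (iii), $v$ lies in an unbounded cell of $\Lambda_p$. This portion therefore contains an edge parallel to an element of $Z'$, which proves (2).
\end{proof}

\subsection{Main argument}

\begin{proof}[Proof of Theorem~\ref{thm: minimal}]
Let $\Pi$ be the stacky fan of $P$. By Lemmas~\ref{lem: refine} and~\ref{lem: split} there is a split scaffold over $\Pi$. By Proposition~\ref{prop: positive}, $\PL(\Pi)$ has positive generators $g_1,\ldots,g_k$. Applying Proposition~\ref{prop: collar} to each in turn, we obtain a scaffold $\widetilde\Lambda$ over $\Pi$ with barriers of widths $g_1,\ldots,g_k$.

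Let $\Lambda$ be any scaffold refined by $\widetilde\Lambda$, possibly $\widetilde\Lambda$ itself. Lemma~\ref{lem: refine} shows that $\Pi$ refines $\Pi_\Lambda$, and Proposition~\ref{prop: survive} then gives
\begin{equation}\label{eqn: same PL} \PL(\Pi_\Lambda)=\PL(\Pi). \end{equation}
As $\widetilde\Lambda$ has finitely many coarsenings, we may take $\Lambda$ minimal. Given finitely many scaffolds, we can choose the last barrier to avoid all their edge directions. By Proposition~\ref{prop: survive} the resulting $\Lambda$ differs from all of them. This proves the first claim.

Suppose now that the underlying fan of $\Pi$ is projective or simplicial. For each wall, some element of $\PL(\Pi)$ is given by different linear functions on its two sides. By \eqref{eqn: same PL}, no cone of $\Pi_\Lambda$ contains two adjacent maximal cones of $\Pi$. So $\Pi$ and $\Pi_\Lambda$ have the same cones. It remains to show that $\Pi_\Lambda(\Z)\subseteq\Pi(\Z)$. This is clear if $P$ is a variety. If $P$ is smooth, then $\delta_b\in\PL(\Pi)$ for each generator $b$. For $p\in\Pi_\Lambda(\Z)$, the coefficients in $p=\sum_b\delta_b(p)b$ are then integers by \eqref{eqn: same PL}, so $p\in\Pi(\Z)$.
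\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: examples}]
Let $\Sigma_n$ be the $n$-dimensional permutahedral fan. For $d=1$ the fan $\Sigma_{n+1}$ is a scaffold over $\Sigma_n$ \cite[Section~3.3]{Nab}. Taking products, the smooth fan $\Sigma_n^d$ is a configuration fan for every $d$.

Multiply the generators of one of its maximal cones by positive integers $k_1,\ldots,k_{dn}$, and keep the other generators. This gives a smooth stacky fan refining $\Sigma_n^d$, with isotropy group $\prod\Z/k_j\Z$ at the corresponding fixed point. Theorem~\ref{thm: minimal} now gives (1). The bipermutahedral and harmonic fans are projective refinements of $\Sigma_n^2$, by \cite[Section~2]{ADH} and \cite[Section~3]{AE}. So Theorem~\ref{thm: minimal} also gives (2).
\end{proof}

\section{Universality}\label{sec: universality}

\noindent Let $\Pi$ be a smooth stacky fan on $W$. Each generator $b$ is itself a configuration $(b_0,b_1,\ldots,b_n)$ of points in $N$, with $b_0=0$. The following definition asks for these configurations to be lifted into convex position, with supporting slopes shared among the generators of each cone.

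\begin{definition}
A \textbf{convex lifting} of $\Pi$ consists of real numbers $h_i(b)$ and covectors $m_{i,\rho}\in V^*$, for $0\leq i\leq n$, each generator $b$ and each maximal cone $\rho$, such that whenever $b\in\rho$ we have
\begin{equation}\label{eqn: lifting}
\begin{aligned}
h_j(b)-h_i(b)&=0 && \text{if } b_i=b_j,\\
h_j(b)-h_i(b)&>m_{i,\rho}(b_j-b_i) && \text{if } b_i\neq b_j.
\end{aligned}
\end{equation}
\end{definition}

\begin{theorem}\label{thm: criterion}
Let $d\geq2$ and $n\geq1$. A smooth stacky fan $\Pi$ is the configuration fan of a projective scaffold over $\Pi$ if and only if it has a convex lifting. In this case it is also the configuration fan of a minimal scaffold.
\end{theorem}

\begin{proof}
Let $\Lambda$ be a projective scaffold over $\Pi$, with function $\psi$. For each maximal $\rho$, the set $H_i\cap(\rho\times V)$ is a cone of $\Lambda$, being the graph of a vertex over $\rho$. Choose a linear function on $W\times V$ which bounds $\psi$ from below on $\rho\times V$, with equality exactly on this cone. Let $m_{i,\rho}$ be its restriction to $V$, and put $h_i(b)=\psi(b,b_i)$. Evaluating at $(b,b_j)$ gives \eqref{eqn: lifting}.

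Conversely, suppose given a convex lifting. Fix a basis $u_1,\ldots,u_d$ of $N$ and a number $C$ exceeding all $|m_{i,\rho}(u_k)|$. For $\rho\in\Pi$, the cone $\rho\times V$ is spanned by the following vectors, to which we assign heights:
\[ (b,b_i)\text{ with height }h_i(b)\quad(b\in\rho,\ 0\leq i\leq n),\qquad (0,\pm u_k)\text{ with height }C. \]
The heights are well-defined by the first line of \eqref{eqn: lifting}. For $\rho$ maximal, extend $h_i$ from the generators of $\rho$ to a linear function $h_{i,\rho}$ on $W$. By \eqref{eqn: lifting} and the choice of $C$, the linear function
\begin{equation}\label{eqn: support}
(p,x)\longmapsto h_{i,\rho}(p)+m_{i,\rho}(x-p_i)
\end{equation}
is at most the height on each of these vectors, with equality exactly at the vectors $(b,b_i)$.

Take the regular subdivision of $\rho\times V$ defined by these heights. Its cones are spanned by the sets of vectors at which some linear function, bounded above by the heights, attains equality. No such set contains both $(0,u_k)$ and $(0,-u_k)$, since $C>0$. As $\rho$ is strictly convex, it follows that all the cones are strictly convex. For a face $\tau$ of $\rho$, the subdivision restricts to that of $\tau\times V$, and so does its convex function. The subdivisions therefore glue to a complete fan $\Lambda$, carrying a function which is strictly convex on each $\rho\times V$.

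By \eqref{eqn: support}, each $H_i\cap(\rho\times V)$ is a cone, so $\Lambda$ is a scaffold. The image of any cone is spanned by some generators of a simplicial cone of $\Pi$, and so belongs to $\Pi$. A vertex over $\tau\in\Pi$ is spanned by one vector $(b,b_{i(b)})$ for each generator $b\in\tau$. Its value at $p=\sum c_bb$ is $\sum c_bb_{i(b)}$, which lies in $N$ when $p\in\Pi(\Z)$. Hence $\Lambda$ is a projective scaffold over $\Pi$.

Now run the proof of Theorem~\ref{thm: minimal} starting from $\Lambda$. Splitting and collars preserve projectivity, so $\widetilde\Lambda$ is a projective scaffold over $\Pi$. Both $\widetilde\Lambda$ and its minimal coarsenings have configuration fan $\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: universal}]
Take $n=1$, and let $N$ be the cocharacter lattice of the given stack. Its stacky fan lives on $W=V$, and each generator has $b_0=0$ and $b_1=b\neq0$. Set
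\[ h_0(b)=0,\qquad h_1(b)=1,\qquad m_{0,\rho}=0, \]
and let $m_{1,\rho}$ be the covector taking the value $2$ at each generator of $\rho$. The inequalities \eqref{eqn: lifting} read $1>0$ and $-1>-2$. Now apply Theorem~\ref{thm: criterion}.
\end{proof}

\section{Obstructions}\label{sec: obstructions}

\noindent We prove the three parts of Theorem~\ref{thm: obstructions} in turn.

\subsection{Too few divisors: the distorted cube}

\begin{proof}[Proof of Theorem~\ref{thm: obstructions}(1)]
Take the fan over the faces of the cube with vertices $(\pm1,\pm1,\pm1)$, and replace the generator $(1,1,1)$ by $(1,2,3)$. Every function which is linear on the cones of this complete fan is globally linear; see \cite{Ful} or \cite[Example~4.2.13]{CLS}. No such function is positive. By Lemma~\ref{lem: refine} and Proposition~\ref{prop: positive}, the fan underlies no configuration fan.
\end{proof}

\subsection{Removable walls: the twisted triangle} Set $d=3$ and $n=1$, so that $W=\R^3$. The fan of $\PP^3$ has generators $e_1,e_2,e_3$ and $e_\infty=(-1,-1,-1)$. Let $O=\langle e_1,e_2,e_3\rangle$ and let $\Omega$ be its interior. Put
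\[ a_1=(5,1,2),\qquad a_2=(2,5,1),\qquad a_3=(1,2,5). \]
With indices taken modulo $3$, we have
\begin{equation}\label{eqn: twist} e_i+2a_{i+1}=9e_{i+1}+a_i. \end{equation}
Let $\Pi$ be the fan, with trivial stacky structure, obtained by subdividing $O$ into the four \textbf{small cones}
\[ \Delta=\langle a_1,a_2,a_3\rangle,\qquad Q_i=\langle e_i,e_{i+1},a_{i+1},a_i\rangle. \]
Write $\tau_i=\langle e_i,a_i\rangle=Q_{i-1}\cap Q_i$. We first show that the fibres of a scaffold cannot detect this subdivision.

\begin{lemma}\label{lem: rigid}
Let $\Lambda$ be a scaffold over $\Pi$. For $p\in\Omega$ the decompositions $\Lambda_p$ have a common combinatorial type, in which each vertex is a linear function of $p$ and each cell has constant direction space and recession cone.
\end{lemma}

\begin{proof}
We begin with a general remark. Over the relative interior of a cone $\rho$, the tangent cones of the cells at a given vertex are constant. So the distance from this vertex to any other is at least a fixed positive multiple of the shortest edge length. Consequently, if no edge over $\rho$ has length zero at $q\in\rho$, then the vertices over $\rho$ remain distinct at $q$.

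For a linear function $\ell$ put $\kappa_i(\ell)=9\ell(e_i)-2\ell(a_i)$. If $\ell$ is the length of a bounded edge over $Q_i$, then \eqref{eqn: twist} gives
\begin{equation}\label{eqn: growth} \kappa_i(\ell)=9\kappa_{i+1}(\ell)+7\ell(a_i). \end{equation}
Suppose that a bounded edge over $\tau_{i+1}$ has $\kappa_{i+1}>0$. Extend it over $Q_i$ by Lemma~\ref{lem: fibres}, and restrict to $\tau_i$. By \eqref{eqn: growth} we obtain a bounded edge with $\kappa_i\geq9\kappa_{i+1}$. This can be repeated indefinitely, but there are finitely many edges. Hence $\kappa_i\leq0$ for every bounded edge over every $\tau_i$.

Let $\ell$ be the length of a bounded edge over $Q_i$. If $\ell$ vanished on $\tau_{i+1}$, then \eqref{eqn: growth} and $\kappa_i(\ell)\leq0$ would give $\ell(a_i)=0$, and so $\ell=0$. Thus no edge over $Q_i$ collapses along $\tau_{i+1}$. Writing $\nu$ for the number of vertices over a cone, the opening remark and Lemma~\ref{lem: fibres} give
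\[ \nu(Q_i)=\nu(\tau_{i+1})\leq\nu(Q_{i+1}). \]
Going around the cycle shows that equality holds, so $\ell$ does not vanish on $\tau_i$ either. As $\kappa_i(\ell)$ and $\kappa_{i+1}(\ell)$ are non-positive, it follows that $\ell(a_i)>0$ and $\ell(a_{i+1})>0$.

If the length of an edge over $\Delta$ vanished at $a_j$, it would be positive at some $a_k$. Extending across $\langle a_j,a_k\rangle$ would contradict the previous paragraph. We conclude that no edge over a small cone $\rho$ has length zero at a point of $\rho\cap\Omega$.

The vertices of the fibres therefore form a covering space of $\Omega$, which is trivial as $\Omega$ is convex. Each sheet extends to a continuous map $\varphi\colon O\to V$, linear on the small cones. Subtract a linear map to arrange that all $\varphi(e_i)=0$. Then \eqref{eqn: twist} gives $\varphi(a_i)=2\varphi(a_{i+1})$ for all $i$, so $\varphi(a_i)=0$. Hence each sheet is linear.

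Finally let $p\in\rho\cap\Omega$ with $\rho$ small. By Lemma~\ref{lem: fibres} every cell of $\Lambda_p$ is the fibre of a cone over $\rho$. Distinct cones have distinct fibres, because the vertices stay distinct. This bijection preserves inclusions and recession cones, hence also dimensions and direction spaces. The lemma follows, since $\Omega$ is connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: obstructions}(2)]
The fan of $\PP^3$ is a configuration fan by Theorem~\ref{thm: universal}, and hence so is $\Pi$ by Lemma~\ref{lem: refine}(1). A three-dimensional configuration space has $(d,n)=(1,3)$ or $(3,1)$. In the first case the minimal scaffold gives the permutahedral fan, which unlike $\Pi$ is simplicial. In the second case $\mathrm{GL}(N)$ acts on minimal scaffolds. It therefore suffices to show that a scaffold $\Lambda$ with $\Pi_\Lambda=\Pi$ is not minimal.

By Lemma~\ref{lem: refine}(1), Lemma~\ref{lem: rigid} applies to the fibres of $\Lambda$. For each cell $C$ of the common combinatorial type, let $\theta_C$ be the closure of
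\[ \{(p,x):p\in\Omega,\ x\in C(p)\}. \]
The cell $C(p)$ is cut out by inequalities $m(x-\varphi(p))\geq0$ with $m$ fixed and $\varphi$ linear. So $\theta_C$ is a strictly convex rational polyhedral cone. Its faces meeting $\Omega\times V$ are the $\theta_G$ with $G$ a face of $C$. The relative interiors of all the $\theta_C$ partition $\Omega\times V$.

Let $\lambda$ be a maximal cone of $\Lambda$ meeting $\Omega\times V$. Its fibres are cells, so by connectedness
\[ \lambda\cap(O\times V)=\theta_C\cap\pi^{-1}(\pi(\lambda)) \]
for a single maximal cell $C$. The image $\pi(\lambda)$ is a convex union of maximal cones of $\Pi$, including a small cone. We claim that it either equals this small cone or contains $O$. If it contains two of the $Q_i$, then it contains $e_1,e_2,e_3$. If it contains $\Delta$ and $Q_i$, then it contains three generators of $Q_{i+1}$, and hence contains $Q_{i+1}$. If it contains $e_\infty$, then for two values of $i$ it contains $a_i+e_\infty=4e_i+e_{i-1}$, hence the cone $\langle e_i,e_{i-1}\rangle$, and again $e_1,e_2,e_3$. This proves the claim.

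For each maximal cell $C$, the cone $\theta_C$ is therefore either contained in one cone of $\Lambda$, or is \emph{cut}, meaning that its parts over the four small cones are cones of $\Lambda$.

Suppose that none is cut. A cone $\mu\in\Lambda$ meeting $\Omega\times V$ is then a face of some $\lambda\supseteq\theta_C$. It contains $(p,\varphi(p))$ for some $p\in\Omega$ and some vertex $\varphi$ of $C$. Being a face of $\lambda$, it contains the entire graph of $\varphi$ over $O$. By (C1), $O$ then lies in one cone of $\Pi_\Lambda$, which is false.

So some $\theta_C$ is cut. Let $C'$ be a maximal cell sharing a facet $G$ with $C$. If $\theta_{C'}$ lay in a cone $\lambda'\in\Lambda$, then the face $\lambda'\cap\theta_C\cap\pi^{-1}(\Delta)$ of $\lambda'$ would contain a relative interior point of $\theta_G\subseteq\lambda'$ without containing $\theta_G$. This is impossible, so $\theta_{C'}$ is cut. By connectedness all of them are cut, and $O\times V$ is a union of cones of $\Lambda$.

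Remove from $\Lambda$ the cones meeting $\Omega\times V$, and insert the $\theta_C$. The relative interiors of the resulting cones partition $W\times V$. A face of $\theta_C$ missing $\Omega\times V$ maps into a facet of $O$. This is a facet of some $Q_i$, so the face belongs to $\Lambda$. The new collection is thus closed under taking faces, and is a complete fan. Each $H_i\cap(O\times V)$ is one of the $\theta_C$, so this fan is a scaffold. It is strictly coarser than $\Lambda$.
\end{proof}

\subsection{Three points: skew trajectories} Set $d=2$ and $n\geq2$. Each diagonal $\{p_i=p_j\}$ equals $\pi(H_i\cap H_j)$, so it is a union of cones in every configuration fan. We now find a further obstruction: a linear motion of the marked points need not extend to a motion of the plane. Consider the trajectories $p_i(t)=x_i+tw_i$ given by
\[ p_0(t)=(0,0),\qquad p_1(t)=(1,2+t),\qquad p_2(t)=(t,1). \]

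\begin{lemma}\label{lem: skew}
There is no continuous map $w\colon\R^2\to\R^2$ such that for $i=0,1,2$ we have $w(x_i)=w_i$ and
\[ x+tw(x)\neq p_i(t)\qquad\text{whenever } x\neq x_i \text{ and } |t|<10. \]
\end{lemma}

\begin{proof}
Suppose that $w$ exists. The square $D=[0,2]^2$ contains the $x_i$ and has diameter less than $3$. On it consider the functions
\[ F_i(x)=\det(x-x_i,\,w(x)-w_i). \]
If $F_i(x)=0$ and $x\neq x_i$, then $w(x)-w_i=r(x-x_i)$ for some $r$, and the hypothesis forces $|r|\leq1/10$. So $|w(x)-w_i|<3/10$ at every zero of $F_i$. Since $w_0=0$ and $|w_1|=|w_2|=1$, neither $F_1$ nor $F_2$ vanishes on the zero set $K$ of $F_0$. Thus $K$ is the disjoint union of four compact sets $K_s$, indexed by the signs $s=(s_1,s_2)\in\{\pm1\}^2$ of $(F_1,F_2)$.

Fix $s$ and let $c=(1+s_1,1-s_2)\in D$, so that $\det(c-x_i,w_i)=s_i$ for $i=1,2$. If the point $x=x_i+r(c-x_i)$ with $0\leq r\leq1$ lies in $K$, then
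\[ F_i(x)=r\big(\det(c-x_i,w(x))-s_i\big),\qquad |\det(c-x_i,w(x))|<9/10. \]
So $F_i(x)$ does not have sign $s_i$. The broken line from $x_1$ through $c$ to $x_2$ therefore avoids $K_s$.

If neither of two disjoint closed subsets of $D$ separates two given points, then their union does not either. This follows from the Mayer--Vietoris sequence for the complements, as $H_1(D)=0$. Hence $K$ does not separate $x_1$ from $x_2$. This contradicts $F_0(x_1)=1$ and $F_0(x_2)=-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: obstructions}(3)]
Extend the trajectories to a line $p(t)$ in $W$ by setting $p_i(t)=i\,p_1(t)$ for $i\geq3$. Let $\tau$ be the cone spanned by $p(-10)$ and the velocity $p(1)-p(0)$. Their first components $(1,-8)$ and $(0,1)$ form a basis of $N$, so $\tau$ is smooth. It meets the diagonals only at the origin: the velocities are distinct, $p_1(t)$ never vanishes, and $p_2(t)=i\,p_1(t)$ would force $i(i+2)=1$.

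Each diagonal can therefore be cut out by two rational linear forms which are positive on $\tau\setminus\{0\}$. Take the arrangement of all these hyperplanes, together with the coordinate hyperplanes of a lattice basis extending the generators of $\tau$. It defines a projective fan which contains $\tau$ as a cone and each diagonal as a union of cones. By \cite[Theorem~11.1.9]{CLS} this fan has a smooth projective refinement $\Pi$ which retains all its smooth cones, and in particular $\tau$.

Suppose that $\Pi$ underlies a configuration fan. By Lemmas~\ref{lem: refine} and~\ref{lem: split} there is a split scaffold $\Lambda$ over this stacky fan. For $|t|<10$ the point $p(t)$ lies in the relative interior of $\tau$, so the vertices of $\Lambda_{p(t)}$ move at constant velocities without colliding. Define $w$ at each vertex of $\Lambda_{p(0)}$ to be its velocity. Triangulate the bounded cells without adding vertices, and extend $w$ affinely over each simplex. On a cell $\beta_{p(0)}+\langle S\rangle$ as in \eqref{eqn: split}, put $w(y+y')=w(y)$ for $y\in\beta_{p(0)}$ and $y'\in\langle S\rangle$. This defines a continuous map $w\colon V\to V$ with $w(x_i)=w_i$.

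If $x$ is not a vertex, then
\[ x+tw(x)=\sum_k c_k\,\varphi_k(p(t))+y', \]
where the $\varphi_k$ are distinct vertices of one cell, the $c_k$ are positive with sum $1$, and $y'$ lies in the recession cone of that cell. Moreover, either the sum has at least two terms or $y'\neq0$. So for $|t|<10$ this is not an extreme point of the cell, and it differs from every vertex $p_i(t)$. If $x$ is a vertex other than $x_i$, then $x+tw(x)\neq p_i(t)$ because vertices do not collide. This contradicts Lemma~\ref{lem: skew}.
\end{proof}

\end{document}
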